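# Branching random walk with absorption on transitive graphs and the square of the Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a symmetric branching random walk on an arbitrary transitive graph or countable group, with mean offspring $m$ and spectral radius $\rho$. When $1<m\le 1/\rho$ the population can survive while visiting each site only finitely often. We show that throughout this regime, including the critical point $m=1/\rho$, the number of visits to a site has an exponential tail, and the probability of a visit is comparable to the Green function. No geometric assumption is needed. This gives a classification: among transient branching simple random walks on transitive graphs, exponential tails fail only when $m=1$ and the volume growth is at most quartic.

We also consider the number $K$ of particles absorbed by a finite set. We prove that $\mathbb P(K=n)\sim Cs_0^{-n}n^{-3/2}$ whenever $m\rho<1$, and at $m\rho=1$ for a class of graphs that includes hyperbolic groups. The main tool is a second symmetric random walk, whose Green function is the square of the original one.

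## 1 Introduction

Consider a countably infinite set $V$ with a root $o$, and an irreducible symmetric transition matrix $P$ on $V$ which is invariant under a transitive group of permutations. The main examples are simple random walks on transitive graphs and symmetric random walks on groups. Let $\rho$ be the norm of $P$ on $\ell^2(V)$. In both examples, $\rho<1$ exactly when the graph or group is nonamenable.

At each time step, every particle is replaced by a random number of children, and each child makes one step according to $P$. All these choices are independent. Call $F$ the generating function of the offspring law and $m=F'(1)$ its mean. We assume throughout that $F$ has radius of convergence larger than $1$ and that $F''(1)>0$. The law of the process started from one particle at $x$ is $\mathbb P^x$.

Let $L$ be the number of particles, in all generations, located at $o$. Set
$$G(x,y)=\sum_{n\ge0}m^nP^n(x,y),\qquad g(x)=G(x,o)=\mathbb E^x[L].$$
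There are three regimes [4, 12].

- **Regime A:** $m\le1$. The population dies out.
- **Regime B:** $m>1/\rho$. With positive probability $L=\infty$.
- **Regime C:** $1<m\le1/\rho$. The population can survive, but it leaves every finite set, and $L<\infty$ almost surely.

These correspond to the three regimes of Kesten's branching Brownian motion with drift and absorption at the origin [15]. Indeed, on a regular tree the distances of the particles to $o$ form a branching walk with drift on the half-line.

For Kesten's model, Maillard [17] found the heavy tail of the number of absorbed particles in regime A, and Corre [7] studied this number on the extinction event. Our starting point is the work of Berestycki, Brunet, Harris and Miłoś [5] on regime C. They showed that, even at the critical drift, the number of absorbed particles has point probabilities of order $s_0^{-n}n^{-3/2}$ with $s_0>1$. They also showed that the probability of at least one absorption is comparable to the mean number of absorptions. Their proofs use the ordinary differential equation for KPP travelling waves. We ask how much of this picture is a property of regime C itself, whatever the underlying space.

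### 1.1 The tail behaviour of $L$

The relevant condition is
$$m\rho\le1,\qquad\text{and if } m=1 \text{ then } \sum_n nP^n(o,o)<\infty. \tag{H}$$
It holds in the whole of regime C. Below, $c$ and $C$ denote positive constants which may change from line to line.

**Theorem 1.** *One has $\mathbb E^o[s^L]<\infty$ for some $s>1$ if and only if* (H) *holds. In that case, for all $x\in V$ and $n\ge1$,*
$$c\,g(x)\,e^{-Cn}\le\mathbb P^x(L\ge n)\le C\,g(x)\,e^{-cn}. \tag{1}$$
*For simple random walk in regime C, the constants depend only on the offspring law and on the degree of the graph.*

For simple random walk on a transitive graph, the series in (H) diverges exactly when the graph has polynomial growth of degree at most $4$. This follows from the theorems of Gromov, Trofimov and Varopoulos; see [19, Sections 5 and 14]. Critical branching on these graphs is therefore the only transient case without exponential tails.

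On $\mathbb Z^d$ with $m=1$, Angel, Hutchcroft and Járai [2] proved that the tail is exponential for $d\ge5$, stretched exponential for $d=4$ and polynomial for $d\le3$. On groups, Lai [16] has recently obtained two-sided tail estimates in the transient phase under a criterion on the Green function. We have not compared that criterion with our inequality (5) in detail, and we claim no novelty for the passage from a Green function bound to a tail bound. The point of Theorem 1 is that in regime C there is no criterion to check.

The delicate case is $m=1/\rho$. The operator $G$ is then unbounded on $\ell^2$, and on a general group no asymptotic formula for $g$ is known. On a regular tree, the mean number of particles at $o$ at an even time $n$ is of order $n^{-3/2}$. The same is true for critical branching on $\mathbb Z^3$, where $\mathbb P^o(L\ge n)$ is of order $n^{-2}$. So these means alone do not determine the tail.

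### 1.2 The number of absorbed particles

Fix a finite non-empty set $A\subset V$, and remove particles as soon as they are in $A$. Let $K$ be the total number of particles removed, and put
$$\omega_s(x)=\mathbb E^x[s^K].$$
This function solves the discrete KPP equation
$$\omega_s=F(P\omega_s)\ \text{ on } V\setminus A,\qquad \omega_s=s\ \text{ on } A. \tag{2}$$
Say that $x$ and $y$ are adjacent if $P(x,y)>0$. To find the exact tail of $K$ we use a second condition:
$$G \text{ is a bounded operator from } \ell^{3/2}(V) \text{ to } \ell^3(V). \tag{H$'$}$$

**Theorem 2.** *Assume* (H), *and that $F$ is entire. Let $D$ be an infinite connected component of $V\setminus A$.*

1. *There is $s_0\in(1,\infty)$ such that, for $x\in D$ and $s\ge0$, $\omega_s(x)$ is finite if and only if $s\le s_0$.*
2. *If* (H′) *also holds, then for each $x\in D$ there is $C(x)>0$ such that*
$$\mathbb P^x(K=n)\sim C(x)\,s_0^{-n}\,n^{-3/2}\qquad\text{as } n\to\infty.$$

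The particles located at $o$ form a tree, in which the parent of a particle is its most recent ancestor at $o$.

**Corollary 3.** *Assume* (H) *and* (H′), *that $F$ is entire, and that $P(o,\cdot)$ has finite support. Then $\mathbb P^o(L=n)\sim Cs_1^{-n}n^{-3/2}$ for some $s_1>1$. Given $L=n$, the tree of particles at $o$, with distances divided by $\sqrt n$, converges in law to a constant multiple of the Brownian continuum random tree.*

**Proposition 4.** *Condition* (H′) *always holds when $m\rho<1$. It also holds at $m\rho=1$ in each of the following cases:*

1. *$\rho^{-n}P^n(o,o)=O(n^{-\alpha})$ for some $\alpha>3$;*
2. *$P$ is a finitely supported walk on a non-elementary hyperbolic group;*
3. *$P=t\,P_1\otimes I+(1-t)\,I\otimes P_2$ with $0<t<1$, where $P_1$ satisfies* (H′) *at its own critical point and $P_2$ is arbitrary.*

Thus the $n^{-3/2}$ law of [5] holds on every nonamenable transitive graph in all of regime C, except possibly at the endpoint. At the endpoint we prove it only under (H′). Theorem 1, the first part of Theorem 2, and the two theorems below do not need (H′).

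### 1.3 The probability that no particle is absorbed

Write $\omega=\omega_0$, so that $\omega(x)=\mathbb P^x(K=0)$. In [5] this function is the distribution function of the all-time minimum, and it is singled out among the solutions of the KPP equation by its fast convergence to $1$. The same characterization holds here.

**Theorem 5.** *Assume* (H). *Then $c\,g\le1-\omega\le C\,g$. Moreover, $\omega$ is the only $[0,1]$-valued solution of* (2) *with $s=0$ whose distance to $1$ is $O(g)$.*

*Let $(x_j)$ be a sequence such that $G(x_j,\cdot)/g(x_j)$ converges pointwise to a function $h$. Then, for each $s\in[0,1]$,*
$$\frac{1-\omega_s(x_j)}{g(x_j)}\longrightarrow B_s(h),$$
*where the limit depends on the sequence only through $h$, and $B_0(h)>0$. The law of $K$ under $\mathbb P^{x_j}(\,\cdot\mid K>0)$ converges to a probability law with an exponential moment. Its generating function is $1-B_s(h)/B_0(h)$.*

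In other words, the prefactor in the decay of $1-\omega$ is a function on the Martin boundary of $mP$.

### 1.4 About the square of the Green function

Call $\varphi:V\to[0,\infty)$ *excessive* if $mP\varphi\le\varphi$. Powers of functions are always taken pointwise. Put
$$S(x,y)=G(x,y)^2.$$
All our results rest on the following statement.

**Theorem 6.** *Assume* (H). *Then $G$ is finite, and there are constants $b,\kappa>0$ and a symmetric, invariant, substochastic matrix $Q$ such that $S=b^{-1}\sum_{k\ge0}Q^k$. Every excessive function $\varphi$ satisfies*
$$Q(\varphi^2)\le\varphi^2,\qquad Q\varphi\le(1-\kappa/b)\,\varphi, \tag{3}$$
*and consequently*
$$\sum_yG(x,y)^2\varphi(y)\le\kappa^{-1}\varphi(x). \tag{4}$$
*For simple random walk on a graph of degree $d$ in regime C, one can take $\kappa=(m-1)^4/(16d^2)$.*

The function $G(x,\cdot)$ is excessive. Applying (4) to it at the point $o$ gives
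$$\sum_yG(x,y)\,g(y)^2\le\kappa^{-1}g(x). \tag{5}$$

The finiteness of $G$ at $m=1/\rho$ on nonamenable groups is due to Guivarc'h; see [19, Section 7]. For finite matrices, it is known that the entrywise square of an inverse $M$-matrix is again an inverse $M$-matrix. This was conjectured by Neumann and proved by Chen [6]. Dellacherie, Martínez and San Martín [10] proved the corresponding result for Green matrices of Markov chains. We reprove the symmetric case because we need a quantitative lower bound on $Q$.

The second inequality in (3) arises as follows. Squares of excessive functions are superharmonic for $Q$. By symmetry and transitivity, so is the constant function $1$. Hence so is $\varphi$, which is the geometric mean of $\varphi^2$ and $1$. When $m>1$, an excessive function cannot be nearly constant around any point, and this makes the inequality uniformly strict.

## 2 Proofs

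We begin with Theorem 6 in Section 2.1, since everything else depends on it. Section 2.2 proves Theorem 1, and Section 2.3 proves Theorem 5. Theorem 2 and Corollary 3 are proved in Section 2.4. Proposition 4 is left to Section 3.

### 2.1 Proof of Theorem 6

We first work with a parameter $r\in(0,m)$, so that $r\rho<1$. Define $G_r$, $g_r$, $S_r$ and $r$-excessive functions by replacing $m$ with $r$. Set
$$\gamma_r=G_r(o,o),\qquad \chi_r=\sum_yg_r(y)^2=\sum_{n\ge0}(n+1)r^nP^n(o,o)<\infty .$$
Let $\chi=\lim_{r\uparrow m}\chi_r$. Under (H), either $m>1$ or $\chi<\infty$.

The operator $G_r=(I-rP)^{-1}$ is bounded on $\ell^2(V)$, and $G_r\ge\frac12I$ as a quadratic form. The matrix $S_r$ is the restriction of $G_r\otimes G_r$ to the diagonal of $V\times V$. It is therefore bounded, and $S_r\ge\frac14I$.

**Lemma 7.** *Let $\mu\ge0$ be non-zero and finitely supported, and let $f=(S_r\mu)^{1/2}$. Then*
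$$(I-rP)f\le\gamma_r\,\mu/f. \tag{6}$$
*If $\varphi$ is $r$-excessive and $f\le\varphi$ on the support of $\mu$, then $f\le\varphi$ on $V$.*

*Proof.* By the Cauchy–Schwarz inequality,
$$f(y)f(z)\ge\sum_v\mu(v)G_r(y,v)G_r(z,v).$$
Multiply by $rP(y,z)$ and sum over $z$. Since $rPG_r=G_r-I$, we get $f(y)\,rPf(y)\ge f(y)^2-\gamma_r\mu(y)$, which is (6).

Let $k=(f-\varphi)_+$. It vanishes on the support of $\mu$, and by (6) it satisfies $k\le rPk$ elsewhere. Also $k\le f\in\ell^2$. Hence $\|k\|_2\le r\rho\|k\|_2$, so $k=0$. ∎

**Lemma 8.** *Let $\Lambda\subset V$ be finite and let $\varphi$ be $r$-excessive. There is $\mu\ge0$ supported in $\Lambda$ such that $S_r\mu\le\varphi^2$ on $V$, with equality on $\Lambda$.*

*Proof.* Minimize $\frac12\langle\mu,S_r\mu\rangle-\langle\mu,\varphi^2\rangle$ over all $\mu\ge0$ supported in $\Lambda$. The minimizer satisfies $S_r\mu\ge\varphi^2$ on $\Lambda$, with equality on the support of $\mu$. The bound $S_r\mu\le\varphi^2$ on $V$ is trivial if $\mu=0$, and otherwise follows from Lemma 7. ∎

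**Lemma 9.** *One has $S_r^{-1}=b_r(I-Q_r)$, where $b_r>0$ and $Q_r$ is a symmetric invariant matrix with non-negative entries and zero diagonal. Moreover:*

(a) *$Q_r(\varphi^2)\le\varphi^2$ for every $r$-excessive $\varphi$;*

(b) *$b_r(1-Q_r\mathbf 1)=1/\chi_r$;*

(c) *$b_rQ_r(x,y)\ge r^2P(x,y)^2/(2\gamma_r)$ for $x\ne y$.*

*Proof.* Fix $x$, and a finite set $\Lambda$ containing $x$ and at least one other point. Let $S_\Lambda$ be the restriction of $S_r$ to $\Lambda\times\Lambda$.

Apply Lemma 8 to the set $\Lambda\setminus\{x\}$ and the function $G_r(x,\cdot)$. Call $\mu_\Lambda$ the resulting measure, and let $f=(S_r\mu_\Lambda)^{1/2}$. Then $f\le G_r(x,\cdot)$, with equality on $\Lambda\setminus\{x\}$. Hence $S_\Lambda(\delta_x-\mu_\Lambda)=(\gamma_r^2-f(x)^2)\delta_x$. Since $S_\Lambda$ is positive definite,
$$S_\Lambda^{-1}\delta_x=b_\Lambda(\delta_x-\mu_\Lambda),\qquad\text{where}\quad 1/b_\Lambda=\gamma_r^2-f(x)^2>0. \tag{7}$$

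The vector $S_\Lambda^{-1}\delta_x$ is the projection of $S_r^{-1}\delta_x$ on $\ell^2(\Lambda)$ for the inner product $\langle\cdot,S_r\,\cdot\rangle$. It therefore converges to $S_r^{-1}\delta_x$ as $\Lambda\uparrow V$. This gives the stated form of $S_r^{-1}$, with $b_\Lambda\to b_r$ and $\mu_\Lambda(y)\to Q_r(x,y)$.

For (a), Lemma 8 says that $S_\Lambda^{-1}(\varphi^2|_\Lambda)\ge0$. By (7) and symmetry, at the point $x$ this reads $\sum_y\mu_\Lambda(y)\varphi(y)^2\le\varphi(x)^2$. Fatou's lemma gives (a).

For (b), sum a row of the identity $Q_rS_r=S_r-b_r^{-1}I$, and use that every row of $S_r$ has sum $\chi_r$.

For (c), let $y\in\Lambda\setminus\{x\}$ and $k=G_r(x,\cdot)-f\ge0$. Then $k(y)=0$, and $k(x)\ge1/(2\gamma_rb_\Lambda)$ by (7). Since $(I-rP)G_r(x,\cdot)$ vanishes at $y$, inequality (6) gives
$$\frac{\gamma_r\mu_\Lambda(y)}{f(y)}\ \ge\ (I-rP)f(y)\ =\ rPk(y)\ \ge\ \frac{rP(x,y)}{2\gamma_rb_\Lambda}.$$
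Now use $f(y)=G_r(x,y)\ge rP(x,y)\gamma_r$, and let $\Lambda\uparrow V$. ∎

*Proof of Theorem 6.* Fix a finite non-empty set $W\subset V$, and put $d=|W|$ and $p=P(o,W)$. If $m>1$, choose $W$ so that $mp>1$. For simple random walk, take the neighbours of $o$, so that $p=1$.

Let $\varphi$ be $r$-excessive and non-zero. By irreducibility it is positive everywhere. Expanding the square shows that
$$2\varphi(x)\,(\varphi-Q_r\varphi)(x)=\big(\varphi^2-Q_r(\varphi^2)\big)(x)+\varphi(x)^2(1-Q_r\mathbf 1)+\sum_yQ_r(x,y)\big(\varphi(x)-\varphi(y)\big)^2. \tag{8}$$
By (a) and (b), all the sums converge and the three terms on the right are non-negative.

We bound the last term from below, and by transitivity we may take $x=o$. Since $rP\varphi\le\varphi$,
$$\sum_{y\in W}rP(o,y)\big(\varphi(o)-\varphi(y)\big)\ge(rp-1)\,\varphi(o).$$
By (c) and the Cauchy–Schwarz inequality,
$$b_r\sum_yQ_r(o,y)\big(\varphi(o)-\varphi(y)\big)^2\ge\frac{(rp-1)_+^2}{2d\gamma_r}\,\varphi(o)^2.$$
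Together with (b), identity (8) now yields
$$Q_r\varphi\le\Big(1-\frac{\kappa_r}{b_r}\Big)\varphi,\qquad\text{where}\quad\kappa_r=\max\Big\{\frac1{2\chi_r},\ \frac{(rp-1)_+^2}{4d\gamma_r}\Big\}. \tag{9}$$

Apply the Schur test to the symmetric matrix $Q_r$ with the positive function $\varphi=g_r$. It gives $\|Q_r\|\le1-\kappa_r/b_r$ on $\ell^2$, and so
$$\gamma_r^2=S_r(o,o)\le\|S_r\|\le1/\kappa_r .$$
When $rp>1$, this forces $\gamma_r\le4d/(rp-1)^2$. Therefore
$$\liminf_{r\uparrow m}\kappa_r\ \ge\ \kappa:=\max\Big\{\frac1{2\chi},\ \frac{(mp-1)_+^4}{16d^2}\Big\},$$
and $\kappa>0$ by (H).

Now let $r\uparrow m$. The entries of $S_r$ increase to those of $S$, and the norms stay bounded. So $S$ is finite and bounded on $\ell^2$, and $S_r\to S$ strongly. Since $S_r\ge\frac14I$, also $S_r^{-1}\to S^{-1}$ strongly. Thus $S^{-1}=b(I-Q)$, where $b=\lim b_r>0$ and $Q$ is the entrywise limit of $Q_r$.

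An excessive function is $r$-excessive for every $r<m$. Fatou's lemma applied to (b), (a) and (9) shows that $Q$ is substochastic and satisfies (3). The Schur test with $\varphi=g$ gives $\|Q\|\le1-\kappa/b$. Hence $S=b^{-1}\sum_kQ^k$, and (4) follows by summing a geometric series. ∎

We record two consequences. Write $\theta=1-\kappa/b$.

First, $\|Q^k\delta_o\|_1\le1$ and $\|Q^k\delta_o\|_2\le\theta^k$. By interpolation, $Q^k\delta_o$ decays geometrically in $\ell^q$ for every $q>1$. Since $g^2=b^{-1}\sum_kQ^k\delta_o$, we obtain
$$\sup g\le\kappa^{-1/2},\qquad g\in\ell^q\ \text{ for every } q>2. \tag{10}$$

Second, let $\varphi$ be excessive with $\varphi(o)=1$. By (3) and the Cauchy–Schwarz inequality, for any finite set $\Lambda$,
$$\sum_{y\notin\Lambda}g(y)^2\varphi(y)\le\frac1b\sum_{k\ge0}\min\big\{\theta^k,\ Q^k(o,V\setminus\Lambda)^{1/2}\big\}. \tag{11}$$
The right-hand side does not depend on $\varphi$, and it tends to $0$ as $\Lambda\uparrow V$.

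### 2.2 Proof concerning the tail behaviour of $L$

We prove Theorem 1. Write
$$N(u)=F(1+u)-1-mu=\sum_{k\ge2}c_ku^k,\qquad c_k\ge0,\quad c_2>0.$$
For $s=1+\lambda>1$, let $w(x)=\mathbb E^x[s^L]-1$. Decomposing at the first generation gives
$$w=mPw+N(Pw)+\lambda F(1+Pw)\,\delta_o. \tag{12}$$
The right-hand side is a monotone function of $w\ge0$. Its $n$-th iterate, started from $0$, counts the visits made by the first $n$ generations, so the iterates increase to $w$. Hence $w$ lies below every non-negative supersolution of (12).

**Condition (H) is sufficient.** Building a supersolution from an inequality like (5) is a classical step; see for instance [14]. Put $v=\epsilon\,(g+\kappa\,G(g^2))$. By (5),
$$v\le2\epsilon g,\qquad v-mPv=\epsilon\,\delta_o+\epsilon\kappa g^2,\qquad Pv\le2\epsilon g/m.$$
The function $g$ is bounded. For small $\epsilon$ we therefore have $N(Pv)\le C\epsilon^2g^2\le\epsilon\kappa g^2$ and $F(1+Pv)\le2$. So $v$ is a supersolution for $\lambda=\epsilon/2$, and
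$$\mathbb E^x[s^L]-1\le2\epsilon\,g(x)\qquad\text{for } s=1+\epsilon/2. \tag{13}$$

Markov's inequality applied to $s^L-1$ gives the upper bound in (1). Inequality (13) also gives $\mathbb E^x[L^2]\le Cg(x)$, and hence
$$\mathbb P^x(L\ge1)\ge\frac{g(x)^2}{\mathbb E^x[L^2]}\ge c\,g(x).$$
A particle at $o$ has a strict descendant at $o$ with probability at least $q:=(1-F(0))^2P^2(o,o)>0$. By the branching property, $\mathbb P^x(L\ge n)\ge q^{n-1}\,\mathbb P^x(L\ge1)$. This is the lower bound in (1). All the constants depend only on $F$, $\kappa$ and $P^2(o,o)$, which proves the last assertion of the theorem.

**Condition (H) is necessary.** If $m\rho>1$, then $\mathbb E^o[L]=\infty$. So let $m=1$ and $\chi=\infty$, and suppose that $w(o)<\infty$ for some $\lambda>0$.

Since $w\ge Pw$, the function $w$ is finite everywhere, and $Pw\ge P^2w\ge P^2(o,o)\,w$. With $c_0=c_2P^2(o,o)^2$, equation (12) gives
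$$(I-P)w\ge c_0w^2+\lambda\delta_o. \tag{14}$$
In particular $w\le1/c_0$.

We now use the test function method, as in [3]. For $r<1$, let $\eta=G_rg_r/\chi_r$. Then $\eta\in\ell^2$, $\eta(o)=1$, and
$$(I-P)(\eta^2)\le2\eta\,(I-P)\eta\le2\eta\,(I-rP)\eta=2\eta g_r/\chi_r.$$
Sum (14) against $\eta^2$. As $w$ is bounded and $\eta^2$ is summable, we may move $I-P$ onto $\eta^2$. This gives
$$\lambda+c_0\sum w^2\eta^2\ \le\ \frac2{\chi_r}\sum w\,\eta\,g_r\ \le\ c_0\sum w^2\eta^2+\frac1{c_0\chi_r}.$$
Letting $r\uparrow1$ gives $\lambda\le0$, a contradiction. ∎

*Remark.* Symmetry cannot be dropped. Take a nearest-neighbour walk on $\mathbb Z$ with a drift, and any $m>1$. The argument leading to (14) shows that $w$ is bounded if it is finite. But $w(x)\ge\lambda g(x)\ge\lambda m^{|x|}$ for $x$ upstream of the origin. So $L$ has no exponential moment, even when the branching walk is transient.

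### 2.3 Proofs concerning $\omega(x)$

We prove Theorem 5. For $z\in A$, let $L_z$ be the number of particles at $z$ in the process without absorption. Then $K\le\sum_{z\in A}L_z$, and $K>0$ exactly when some $L_z$ is positive.

Since $G(x,\cdot)$ is excessive and $P$ is irreducible, the ratio $G(x,z)/g(x)$ is bounded above and away from $0$, uniformly in $x$. Theorem 1 therefore gives $cg\le1-\omega\le Cg$. Using (13) and the bound $s^K-1\le\sum_{z\in A}(s^{|A|L_z}-1)$, we also find $s>1$ such that
$$\mathbb E^x[s^K]-1\le Cg(x)\qquad\text{for all } x. \tag{15}$$

Let $\tilde\omega$ be another solution as in the statement. Since $F'\le m$ on $[0,1]$, we have $|\omega-\tilde\omega|\le mP|\omega-\tilde\omega|$. Iterating gives $|\omega-\tilde\omega|\le C(mP)^ng$. The right-hand side is the tail of a convergent series, so $\tilde\omega=\omega$.

For $s\in[0,1]$, put $v_s=1-\omega_s$ and $\nu_s=(I-mP)v_s$. We have $0\le v_s\le Cg$. Outside $A$, equation (2) and Taylor's formula give
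$$|\nu_s|\le\tfrac12F''(1)\,(Pv_s)^2\le Cg^2.$$
As $A$ is finite, $|\nu_s|\le Cg^2$ on all of $V$. Since $(mP)^nv_s\to0$, we have $v_s=G\nu_s$, and the sum converges absolutely by (5). Thus
$$\frac{v_s(x_j)}{g(x_j)}=\sum_y\frac{G(x_j,y)}{g(x_j)}\,\nu_s(y).$$
Each function $G(x_j,\cdot)/g(x_j)$ is excessive and equals $1$ at $o$. By (11), the tails of these sums are small uniformly in $j$. Hence the sums converge to $B_s(h):=\sum_yh(y)\nu_s(y)$, and $B_0(h)\ge c$.

Finally, $\mathbb E^x[s^K\mid K>0]=1-v_s(x)/v_0(x)$. By (15) and the bound $v_0\ge cg$, these conditional laws have a uniformly bounded exponential moment. This gives tightness and the last assertion. ∎

### 2.4 Proofs concerning the tail behaviour of $K$

In the proof of Theorem 2, functions are restricted to $D$. Let $P_D$ be the restriction of $P$ to $D\times D$, and let $G_D=\sum_n(mP_D)^n$. Then $0<G_D(x,y)\le G(x,y)$. The function $a(x)=P(x,A)$ is summable and not identically zero on $D$. With $\lambda=s-1$ and $w_\lambda=\omega_s-1$, equation (2) becomes
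$$w_\lambda=mu_\lambda+N(u_\lambda),\qquad u_\lambda=P_Dw_\lambda+\lambda a. \tag{16}$$

*Proof of Theorem 2, part 1.* Let $\lambda>0$. Since $w_\lambda\ge mP_Dw_\lambda$ and $D$ is connected, $w_\lambda$ is finite either everywhere on $D$ or nowhere. By (15) it is finite for small $\lambda$.

The numbers $P_D^2(x,x)=P^2(o,o)-\sum_{y\in A}P(x,y)^2$ are positive, and they tend to $P^2(o,o)$ as $x\to\infty$. They are therefore bounded away from $0$, and
$$u_\lambda\ge mP_D^2w_\lambda\ge c\,w_\lambda. \tag{17}$$
Inserting this in (16) gives $w_\lambda\ge c\,w_\lambda^2$. So, whenever it is finite, $w_\lambda$ is bounded by a constant independent of $\lambda$.

Since $w_\lambda\ge m\lambda a$, the set of $\lambda$ for which $w_\lambda$ is finite has a finite supremum $\lambda_0$. By monotone convergence, $w_{\lambda_0}$ is finite. Take $s_0=1+\lambda_0$. ∎

For part 2 we show that the branch $\lambda\mapsto w_\lambda$ ends at a fold. This is the mechanism of Crandall and Rabinowitz [8] for convex elliptic problems, and of the Drmota–Lalley–Woods theorem [11, Section VII.6] for finite systems. Since $D$ is infinite, we first need an estimate that provides compactness.

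**Lemma 10.** *The function $w_{\lambda_0}$ belongs to $\ell^3(D)$. For $0\le\lambda\le\lambda_0$,*
$$w_\lambda=T(\lambda,w_\lambda),\qquad\text{where}\quad T(\lambda,w)=G_D\big[m\lambda a+N(P_Dw+\lambda a)\big]. \tag{18}$$

*Proof.* Let $\Lambda\subset D$ be finite. Kill the particles that enter $D\setminus\Lambda$, without counting them. The corresponding functions $w,u$ on $\Lambda$ satisfy (16) and (18) with $D$ replaced by $\Lambda$. They are power series in $\lambda$ with non-negative coefficients, and they increase to $w_\lambda,u_\lambda$ as $\Lambda\uparrow D$. Monotone convergence gives (18).

Denote derivatives in $\lambda$ by a dot. The first equation of (16) gives
$$\langle\dot w,u\rangle-\langle w,\dot u\rangle=\sum_\Lambda\dot u\,\big(uN'(u)-N(u)\big)\ge c_2\sum_\Lambda u^2\dot u.$$
By the second equation and the symmetry of $P$, the left-hand side also equals $\langle\lambda\dot w-w,a\rangle$. This is at most $\lambda_0\langle\dot w,a\rangle$. Integrating from $0$ to $\lambda_0$, we find that at $\lambda=\lambda_0$
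$$\frac{c_2}3\sum_\Lambda u^3\le\lambda_0\langle w_{\lambda_0},a\rangle<\infty.$$
Let $\Lambda\uparrow D$ and use (17). ∎

From now on we assume (H′) and work in the complex space $\ell^3(D)$. Since $\|u^k\|_{3/2}\le\|u\|_3^k$ for $k\ge2$, the map $T$ is holomorphic from $\mathbb C\times\ell^3$ to $\ell^3$.

For complex $s$ with $|s|\le s_0$, we have $|s^K-1|\le|s-1|\,(s_0^K-1)/\lambda_0$. Hence $|w_{s-1}|\le Cw_{\lambda_0}$. By Lemma 10, the map $s\mapsto w_{s-1}\in\ell^3$ is continuous on the closed disc $|s|\le s_0$ and holomorphic inside. So (18) holds on the whole closed disc.

The derivative of $T$ in $w$ along this branch is
$$J_\lambda=G_D\,N'(u_\lambda)\,P_D .$$
It is compact, because multiplication by $N'(u_\lambda)\in\ell^3$ is a compact operator from $\ell^3$ to $\ell^{3/2}$.

For $0<\lambda\le\lambda_0$, all the entries of $J_\lambda$ are positive. Jentzsch's theorem [18, Section V.6] then applies to $J_\lambda$ and to its adjoint. It says that the spectral radius $\sigma_\lambda$ is an eigenvalue of each, with a one-dimensional eigenspace spanned by a strictly positive vector.

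**Lemma 11.** *For $x\in D$ and $s$ near $s_0$, the function $\omega_s(x)$ extends as a convergent power series in $\sqrt{s_0-s}$. The coefficient of $\sqrt{s_0-s}$ is strictly negative.*

*Proof.* We first show that $\sigma_{\lambda_0}=1$. For $0<\lambda<\lambda_0$, differentiating (18) gives
$$(I-J_\lambda)\dot w_\lambda=\partial_\lambda T=G_D\big[(m+N'(u_\lambda))\,a\big]>0.$$
Pair this with the positive eigenvector of the adjoint. Since $\dot w_\lambda\ge0$, we get $\sigma_\lambda<1$. The spectral radius is continuous on compact operators, so $\sigma_{\lambda_0}\le1$. If $\sigma_{\lambda_0}<1$, the implicit function theorem would continue $\omega_s(x)$ analytically across $s_0$. This contradicts Pringsheim's theorem, because $\omega_s(x)$ has non-negative coefficients and radius of convergence $s_0$.

Let $\psi$ and $\pi$ be the positive eigenvectors of $J_{\lambda_0}$ and of its adjoint, normalized by $\langle\pi,\psi\rangle=1$. The operator $I-J_{\lambda_0}$ has kernel $\mathbb C\psi$ and range $\pi^\perp$, and $\langle\pi,\partial_\lambda T\rangle>0$. Therefore the map
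$$(\lambda,w)\mapsto\big(w-T(\lambda,w),\ \langle\pi,w-w_{\lambda_0}\rangle\big)$$
has an invertible derivative at $(\lambda_0,w_{\lambda_0})$. Near this point, the solutions of $w=T(\lambda,w)$ thus form a holomorphic curve $(\lambda(\tau),w(\tau))$, parametrized by $\tau=\langle\pi,w-w_{\lambda_0}\rangle$.

Differentiate the equation once at $\tau=0$ and pair with $\pi$. This gives $\lambda'(0)=0$, and then $w'(0)=\psi$. Differentiating twice and pairing with $\pi$ gives
$$\lambda''(0)=-\frac{\big\langle\pi,\,G_D\big[N''(u_{\lambda_0})(P_D\psi)^2\big]\big\rangle}{\langle\pi,\partial_\lambda T\rangle}<0.$$
So $\tau$ is a holomorphic function of $\sqrt{\lambda_0-\lambda}$. On our branch, $\tau<0$ for real $\lambda<\lambda_0$. Hence
$$w_\lambda=w_{\lambda_0}-\sqrt{2/|\lambda''(0)|}\ \psi\,\sqrt{s_0-s}+O(|s_0-s|).\qquad∎$$

**Lemma 12.** *For $x\in D$, the function $s\mapsto\omega_s(x)$ continues analytically across every point $s\ne s_0$ of the circle $|s|=s_0$.*

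*Proof.* Fix such a point $s=1+\lambda$. Since $J_\lambda$ is compact, the implicit function theorem applies as soon as $I-J_\lambda$ is injective.

By Theorem 5 and (10), $\omega$ tends to $1$ at infinity. The set $D$ is infinite and connected, and $\omega=F(P\omega)$ there. So $\omega>0$ on $D$. Choose $z\in D$ with $a(z)>0$. The power series $s\mapsto P\omega_s(z)$ has non-negative coefficients, and its constant and linear coefficients are both positive. Therefore $|P\omega_s(z)|<P\omega_{s_0}(z)$. It follows that the function
$$\Delta=F'(P\omega_{s_0})-|F'(P\omega_s)|$$
is non-negative on $D$ and positive at $z$.

Suppose that $v=J_\lambda v$ with $v\in\ell^3$. Then $v=G_D\nu$, where $\nu=N'(u_\lambda)P_Dv\in\ell^{3/2}$. So $v=mP_Dv+\nu=F'(P\omega_s)P_Dv$. Taking moduli gives
$$|v|+\Delta\,P_D|v|\le mP_D|v|+N'(u_{\lambda_0})P_D|v|.$$
Apply $(mP_D)^k$ and sum over $k<n$. Since $(mP_D)^n|v|\le(mP_D)^nG_D|\nu|\to0$ pointwise, we obtain
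$$|v|+G_D\big[\Delta\,P_D|v|\big]\le J_{\lambda_0}|v|.$$
Pairing with $\pi$ shows that $\Delta\,P_D|v|=0$ and $|v|=J_{\lambda_0}|v|$. If $v\neq0$, the second identity makes $|v|$ positive everywhere. This contradicts the first identity at $z$. ∎

*Proof of Theorem 2, part 2.* By Lemmas 11 and 12 and the compactness of the circle, $\omega_s(x)$ is analytic on $\{|s|<s_0+\epsilon\}\setminus[s_0,\infty)$ for some $\epsilon>0$. Near $s_0$ it equals $\omega_{s_0}(x)-\alpha(x)\sqrt{s_0-s}+O(|s_0-s|)$, with $\alpha(x)>0$. As in [5, 17], the transfer theorem of singularity analysis [11, Section VI.3] concludes the proof:
$$\mathbb P^x(K=n)\sim\frac{\alpha(x)\sqrt{s_0}}{2\,\Gamma(1/2)}\;s_0^{-n}\,n^{-3/2}.\qquad∎$$

*Proof of Corollary 3.* Take $A=\{o\}$. The set $V\setminus\{o\}$ has finitely many components, and we claim that they are all infinite. If one were finite, removing $o$ would disconnect the graph. Let $y$ be a point of that component at maximal distance from $o$. Every other vertex is joined to $o$ by a geodesic avoiding $y$, so removing $y$ does not disconnect the graph. This contradicts transitivity.

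Under $\mathbb P^o$, the particles at $o$ form a Galton–Watson tree of total size $L$, with offspring generating function $f(s)=F(P\omega_s(o))$. Let $s_*$ be the smallest value of $s_0$ among the components. By Theorem 2, $f(s_*)<\infty$ and $f'(s_*)=\infty$. Moreover $f(0)>0$, and all coefficients of $f$ of large enough order are positive, so the offspring law is aperiodic.

Hence there is $t\in(0,s_*)$ with $tf'(t)=f(t)$. Otter's formula [11, Theorem VI.6] gives $\mathbb P^o(L=n)\sim Cs_1^{-n}n^{-3/2}$ with $s_1=t/f(t)$, and $s_1>1$ by Theorem 1.

The law of the tree given its size does not change when $f$ is replaced by $s\mapsto f(ts)/f(t)$. This new offspring law has mean one and finite variance. The convergence to the continuum random tree is therefore Aldous's theorem [1]. ∎

## 3 Boundedness of $G$ from $\ell^{3/2}$ to $\ell^3$

We prove Proposition 4. If $m\rho<1$, then $G$ is bounded on $\ell^2$, and (H′) follows from the inclusions $\ell^{3/2}\subset\ell^2\subset\ell^3$. Now let $m=1/\rho$.

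**Case 1.** The operator $(mP)^n$ has norm $1$ on $\ell^2$. Its entries are at most $m^nP^{2\lfloor n/2\rfloor}(o,o)=O(n^{-\alpha})$, which bounds its norm from $\ell^1$ to $\ell^\infty$. By the Riesz–Thorin theorem, its norm from $\ell^{3/2}$ to $\ell^3$ is $O(n^{-\alpha/3})$. This is summable.

**Case 2.** Write $|x|$ for the word length. We use two published results.

- Gouëzel [13, Theorem 2.3] proved that, at $m=1/\rho$, one has $G(x,z)\le C\,G(x,y)G(y,z)$ whenever $y$ lies on a geodesic from $x$ to $z$.
- Hyperbolic groups have the rapid decay property [9]: convolution by a function $k$ has norm at most $C\|(1+|\cdot|)^Ck\|_2$ on $\ell^2$.

Let $M_n=\max_{|x|=n}g(x)$. The first result gives $M_{n+n'}\le CM_nM_{n'}$, and $M_n\to0$ by (10). So $g$ decays exponentially. Since $g\in\ell^{5/2}$, the function $(1+|x|)^Cg(x)^{3/2}$ is square summable. By the second result, the matrix $G(x,y)^{3/2}$ has finite norm $M$ on $\ell^2$.

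Let $\nu,\nu'\ge0$ have norm $1$ in $\ell^{3/2}$. Hölder's inequality gives
$$\langle\nu,G\nu'\rangle\le\Big(\sum_{x,y}G(x,y)^{3/2}\nu(x)^{3/4}\nu'(y)^{3/4}\Big)^{2/3}\Big(\sum_{x,y}\nu(x)^{3/2}\nu'(y)^{3/2}\Big)^{1/3}\le M^{2/3},$$
which is (H′).

**Case 3.** Let $\Lambda$ be finite, and let $G_\Lambda$ be the Green matrix of $mP$ killed outside $\Lambda$. Then
$$\langle\nu,G_\Lambda\nu\rangle=\sup_f\frac{\langle\nu,f\rangle^2}{\langle f,(I-mP)f\rangle},$$
where $f\ne0$ is supported in $\Lambda$. Letting $\Lambda\uparrow V$, we see that (H′) is equivalent to the inequality $\|f\|_3^2\le C\langle f,(\rho I-P)f\rangle$ for all finitely supported $f$.

For the product walk, $\rho=t\rho_1+(1-t)\rho_2$, where $\rho_i$ is the norm of $P_i$. The form $\rho_2I-P_2$ is non-negative. Writing $f_z=f(\cdot,z)$, we obtain
$$\langle f,(\rho I-P)f\rangle\ \ge\ t\sum_z\langle f_z,(\rho_1I-P_1)f_z\rangle\ \ge\ c\sum_z\|f_z\|_3^2\ \ge\ c\,\|f\|_3^2.\qquad∎$$
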